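# Visibility Queries in Simple Polygons: Optimal Query Time in Optimal Space

Claude

*Autonomous unpublished manuscript*

**Abstract.** We show that a simple polygon with $n$ vertices can be stored in $O(n^2/\log^2 n)$ space so that the visibility polygon of any query point can be reported in optimal time $O(\log n+k)$, where $k$ is the output size. The best previous space bound for this query time was $O(n^{2+\varepsilon})$. We prove that our bound is optimal on a pointer machine. More generally, the space needed for query time $O(Q+k)$ in this model is $\Theta(n^2/Q^2)$ whenever $\log n\le Q\le \sqrt n/\log^{3/2}n$.

## 1. Introduction

Let $P$ be a simple polygon with $n$ vertices. A *visibility query* gives a point $q\in P$ and asks for $\mathrm{Vis}(q)$, the polygon of points visible from $q$. The best known bounds are as follows.

| Source | Space | Query time |
|---|---|---|
| Ray shooting [16], as used in [2] | $O(n)$ | $O(k\log n)$ |
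| Bose, Lubiw, Munro [4]; Guibas, Motwani, Raghavan [15] | $O(n^3)$ | $O(\log n+k)$ |
| Aronov, Guibas, Teichmann, Zhang [2] | $O(n^2)$ | $O(\log^2 n+k)$ |
| Bhore et al. [3] | $O(n^{2+\varepsilon})$ | $O(\log n+k)$ |
| Bhore et al. [3] | $O(n^2)$ | $O(\log n\log\log n+k)$ |
| Bhore et al. [3], for $1\le r\le n^{1-\varepsilon}$ | $O(nr+n\log(n/r))$ | $O((n/r)^{1/2+\varepsilon}+k)$ |

We know of no earlier superlinear space lower bound for the problem. Our results are the following.

**Theorem 1.** For every $Q$ with $\log n\le Q\le\sqrt n$, there is a pointer-machine structure of size
$$S=O(n^2/Q^2+n\log^3 n)$$
that answers every visibility query in worst-case time $O(Q+k)$.

A randomized algorithm builds it in expected time $O(S\log n+nQ^{O(1)})$. The size bound and the correctness of the answers always hold. With probability at least $1-1/n$, the time bound holds for all queries simultaneously.

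**Theorem 2.** Fix a constant $a$. For all large $n$ and all $1\le Q\le\sqrt n$, there is a simple polygon with at most $n$ vertices on which every pointer-machine structure with query time at most $a(Q+k)$ has size $\Omega(n^2/Q^2)$.

**Corollary 3.** On a pointer machine, $\Theta(n^2/\log^2 n)$ space is necessary and sufficient for query time $O(\log n+k)$. The structure is built in expected time $O(n^2/\log n)$.

This improves both the $O(n^{2+\varepsilon})$-space and the $O(n^2)$-space results of [3]. We also reduce the space of their smallest structure from $O(n\log n)$ to linear.

**Theorem 4.** For every $\varepsilon>0$, $O(n)$ space suffices for query time $O(n^{1/2+\varepsilon}+k)$.

These results concern explicit reporting. We do not produce the implicit search-tree representation of $\mathrm{Vis}(q)$ that the large structures of [2, 3] provide, and we do not treat boundary queries separately.

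**Ideas and credit.** As in [2, 3], a query is reduced to $O(\log n)$ subproblems of looking through a chord of $P$. Each subproblem ordinarily needs two logarithmic searches: a point location, and a search that clips a list to the visible cone.

- We avoid repeated point locations by fractional cascading [10] in line arrangements. Chan and Zheng [6] introduced this idea. Their cascading lemma bounds the amortized expected time of queries sorted by abscissa. We obtain a worst-case version for arbitrary queries, using a persistent sweep as in [19].
- We avoid repeated clipping searches by decomposing $P$ into regions with a single exit, a relative of the gate property of [3]. If the exit is visible, we report outward from it. If it is not, the cone ends in this region and we can afford one search.

To go below quadratic space we combine partition trees, halfplane reporting and small arrangements, in the spirit of [6, 7, 17]. The lower bound applies a volume argument in the style of Chazelle and Liu [13] and Afshani [1] to an explicit polygon.

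## 2. Conventions and tools

Queries run on a pointer machine whose records hold $O(1)$ pointers and real numbers. Preprocessing runs on a real RAM. After a rotation, the vertices of $P$ have distinct $x$-coordinates.

The output is the cyclic sequence of edges of $P$ hit by a ray rotating about $q$, together with the directions at which the edge changes. This yields the vertices of $\mathrm{Vis}(q)$ in order, in linear time. We take $k$ to be the number of vertices of $P$ visible from $q$. For generic $q$ this is within a constant factor of the size of $\mathrm{Vis}(q)$.

We assume that $q$ is *generic*, meaning that it avoids finitely many lines determined by the structure. Any other query point is moved symbolically into the interior of $P$, first along the angle bisector if it is a vertex. This costs a constant factor and does not increase $k$. In the limit it gives $\mathrm{Vis}(q)$ without its zero-area spikes.

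We use the following published results.

**(F1) Persistence [14].** Consider a linked structure whose records have $O(1)$ fields and $O(1)$ incoming pointers at all times. A sequence of $U$ record creations and field changes can be stored in $O(U)$ time and space. Given the time stamp and entry pointer of a past version, that version can be traversed in $O(1)$ worst-case time per step. Pointers to external static objects count as plain data.

**(F2) Partition trees [5, Section 3].** For $N$ points in general position in the plane and $1\le r\le N$, there is a rooted tree of possibly unbounded triangles with these properties:

- It has $O(r)$ nodes, constant degree and height $O(\log 2r)$.
- Each triangle lies inside its parent.
- The leaves cover the points, and each leaf contains $O(N/r)$ of them.
- Every line crosses $O(\sqrt r+\log^{O(1)}N)$ of the triangles.

This is the top part of Chan's tree, obtained by iterating his Theorem 3.1. It can be found in expected polynomial time.

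**(F3) Approximations [18].** Given $m$ points and $1\le r\le m$, a subset $A$ with $r\le |A|\le(2r)^{O(1)}$ and the following property can be computed in time $m(2r)^{O(1)}$. For every intersection of a bounded number of open or closed halfplanes, the fraction of $A$ in it and the fraction of all points in it differ by at most $r^{-3}$.

**(F4)** Planar point location [19] and ray shooting in a simple polygon [16] take logarithmic time and linear space, after $O(n\log n)$ preprocessing. Convex layers can be computed in $O(n\log n)$ time [8].

## 3. Locating a point in many arrangements

A *catalog tree* is a rooted tree $G$ of maximum degree at most a constant $c$. Each node $u$ has

- a *budget* $z_u\ge1$,
- a multiset $H_u$ of at most $cz_u$ nonvertical lines, and
- a finite set $B_u\subset\mathbb R$ of *breakpoints*.

Budgets of adjacent nodes differ by a factor of at most 2. The *weight* of $G$ is $M=\sum_u(z_u^2+|B_u|)$. To *locate* $q$ at $u$ is to find the face of the arrangement of $H_u$ containing $q$ and the interval of $\mathbb R\setminus B_u$ containing the abscissa $q_x$.

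**Lemma 5.** A catalog tree can be stored in $O(M)$ space, in expected time $O(M\log M)$, so that a generic point can be located at the root and then at adaptively chosen children of visited nodes. With probability at least $1-M^{-2}$, every such search that visits $s$ nodes takes $O(\log M+s)$ time.

*Proof.* **Sampling.** Regard the members of the multisets $H_w$ as distinct *items*, and order coincident items by a fixed rule. For each item and each edge of $G$, flip an independent coin that succeeds with probability $p=1/(4c)$. An item of $H_w$ is *present* at $u$ if all its coins on the path from $w$ to $u$ succeed. Let $H_u^+\supseteq H_u$ be the set of items present at $u$. Then
$$\mathbb E|H_u^+|\le\sum_{j\ge0}c^j\cdot c\,2^jz_u\cdot p^j=2cz_u .$$
Items are independent, so $\mathbb E|H_u^+|^2=O(z_u^2)$. Repeat the sampling until $\sum_u|H_u^+|^2$ is at most twice the resulting $O(M)$ bound on its expectation. This conditioning at most doubles the probability of any event.

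**The structure.** Sweep a vertical line from left to right. For each $u$, keep a doubly linked list of slots holding the items of $H_u^+$ in vertical order. The list has sentinels at both ends, which count as present at every node.

Each slot points to the face of the arrangement of $H_u$ immediately above its item. Slots holding the same item at adjacent nodes are joined by two-way pointers, called *bridges*. A fixed balanced search tree sits over the slots of the root. Each node also has a header pointing to its current interval of $\mathbb R\setminus B_u$, and the headers are linked as in $G$.

When the sweep passes a point where $b$ items of $H_u^+$ cross, we rewrite their $b$ slots and the incident bridges. At least $b-1$ pairs of items cross there. Hence the whole sweep makes $O(M)$ changes. In-degrees are bounded, so (F1) stores all versions in $O(M)$ space. The sweep takes $O(M\log M)$ time.

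**The search.** In $O(\log M)$ time, find the version for $q_x$ and the highest slot below $q$ at the root. To cross an edge $e=uv$ of $G$, walk down the list of $u$ to the first bridge to $v$, cross it, and walk up to the highest slot below $q$. This slot and the header locate $q$ at $v$.

The cost is $O(1+Y_e)$, where $Y_e$ is defined as follows. Go down from $q$ until the first item present at both ends of $e$, and count the items met that are present at exactly one end.

**The time bound.** Fix $q$ and a subtree $G'$ with $s$ nodes that contains the root. Process the items below $q$ from top to bottom. For each item, reveal where it is present by searching from its home node, flipping the coin of an edge when one of its ends is first reached.

Call a flip a *trial* if its edge is in $G'$ and no earlier trial on that edge has succeeded. Every trial uses a fresh coin. At most $s-1$ trials succeed, and exactly $\sum_{e\in G'}Y_e$ trials fail. Therefore
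$$\Pr\Big[\sum_{e\in G'}Y_e\ge y\Big]\le\Pr[\mathrm{Bin}(y,p)<s]\le 2^s(1-p/2)^y .$$

There are at most $2^{cs}$ choices of $G'$. There are $O(M)$ items, so the ordered sequence of items below $q$ takes $O(M^3)$ values as $q$ varies. Take $y=\lceil C(s+\log M)\rceil$ for a large constant $C$, and apply a union bound over these sequences, over $s$ and over $G'$. ∎

From now on we charge $O(1)$ time for each visit to a node of a catalog tree. Repeated visits cause no difficulty, because a query keeps a working copy of the subtree it has visited. We apply Lemma 5 in Section 7, after joining the small catalog trees into one.

## 4. Reporting wedges

A *wedge* is the set of points strictly below a nonvertical line $\ell^+$ and strictly above a nonvertical line $\ell^-$. It is *stabbed* if it contains $q$.

**Lemma 6.** Given $m$ nonvertical lines and $1\le r\le m$, there is a rooted tree with $O(r)$ nodes, constant degree and height $O(\log 2r)$, whose leaves partition the lines into groups of size $O(m/r)$, such that every point $q$ *splits* only $O(\sqrt r)$ nodes. A node is split if its subtree holds a line strictly above $q$ and a line strictly below $q$. The tree can be built in expected time $m(2r)^{O(1)}$.

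*Proof.* Dualize the lines to points. Perturb these points infinitesimally into general position, which preserves every strict separation by a line. Take $A$ from (F3) and apply (F2) to $A$. Since $\log|A|=O(\log 2r)$, every line crosses $O(\sqrt r)$ triangles.

By (F3), each closed leaf triangle contains $O(m/r)$ of the $m$ points. Assign each covered point to one leaf containing it. The complement of the union of the leaves can be cut into $O(r^2)$ relatively open convex cells of constant complexity. These cells miss $A$, so together they contain $O(r^2\cdot m/r^3)=O(m/r)$ points. Put these points in one extra leaf under a new root.

If an original node is split, the line dual to $q$ crosses its triangle. ∎

The next lemma is the halfplane reporting method of [12].

**Lemma 7.** A multiset of $m$ nonvertical lines can be stored in $O(m)$ space, with $O(m)$ breakpoints, so that given the interval containing $q_x$, the lines below $q$ can be enumerated with $O(1)$ delay.

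*Proof.* Peel off successive lower envelopes. Sweep from left to right, maintaining a linked list of the current edge of each envelope, and apply (F1). The breakpoints are the abscissae of the envelope vertices.

On one envelope, the heights of the lines at $q_x$ increase in both directions from the current edge. So we walk both ways, stopping at lines above $q$, and then go to the next envelope. If the current edge of an envelope is above $q$, then so are all remaining lines, and we stop. ∎

Fix $n$ and $Q$, and define
$$t(m)=Q\,(m/n)^{1/4},\qquad z(m)=\min\{m,\ \max\{1,\ \sqrt{mn}/Q^2\}\}.$$
Then $z(m)\le z(2m)\le 2z(m)$. Since $\sqrt{mn}/Q^2=m/t(m)^2$, we also have
$$z(m)<m\quad\Longrightarrow\quad 1<\sqrt{m/z(m)}\le t(m).\tag{1}$$

**Lemma 8.** A list of $m$ wedges can be stored in a catalog tree with all budgets equal to $z=z(m)$, whose weight and auxiliary space are $O(mz+m\log 2m)$. The stabbed wedges can be enumerated so that the first $j$ of them, or all of them if there are fewer, take $O(1+t(m)+j)$ time. If $z=m$, they are enumerated in list order with $O(1)$ delay.

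*Proof.* If $z=m$, use a single leaf. Otherwise apply Lemma 6 to the lines $\ell^+$ with $r=m/z$.

At a leaf $u$, let $H_u$ consist of both lines of each of its $O(z)$ wedges. For every face of the arrangement, store the linked list of wedges containing that face, in list order. To do this compactly, tour the faces by depth-first search and maintain the current list persistently. The tour crosses each arrangement edge at most twice, so each wedge enters or leaves the list $O(z)$ times. This takes $O(z^2)$ space.

At an internal node $u$, let $H_u=\emptyset$. For the wedges in its subtree, store the upper and lower envelopes of the lines $\ell^+$ and the structure of Lemma 7 for the lines $\ell^-$. Let $B_u$ contain all their breakpoints. The total weight and space are $O(rz^2+m\log 2r)$, as claimed.

A query starts at the root. At a leaf, it outputs the list of the face containing $q$. At an internal node there are three cases:

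- If $q$ is above all lines $\ell^+$, it outputs nothing.
- If $q$ is below all lines $\ell^+$, it enumerates the wedges whose line $\ell^-$ is below $q$.
- Otherwise the node is split, and the query visits its children.

By Lemma 6 and (1), it visits $O(\sqrt r)=O(1+t(m))$ nodes. ∎

A *clipped query* on a list of wedges consists of $q$ and a constant-time test that classifies each stabbed wedge as *low*, *good* or *high*. Along the list, the low wedges must precede the good and high ones, and the good wedges must precede the high ones. The task is to report the good wedges, in any order. The query is *anchored* if it is known that no stabbed wedge is low.

**Lemma 9.** Let $m$ be a power of two. A list of at most $m$ wedges can be stored in a catalog tree with root budget $z(m)$, whose weight and auxiliary space are
$$O\big(m^{3/2}\sqrt n/Q^2+m\log^2 2m\big).$$
If $g$ wedges are good, a clipped query takes $O(\log 2m+t(m)+g)$ time, and an anchored query takes $O(1+t(m)+g)$ time.

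*Proof.* Pad the list with empty wedges to length $m$, and build a complete binary tree on it. Call the nodes of this tree *blocks*. Give a block of size $m'$ the budget $z(m')$, and attach its tree from Lemma 8 as an extra child. The space bound follows by summing over the levels, using $z(m')\le1+\sqrt{m'n}/Q^2$.

A query keeps at most four *active* blocks of equal size, initially just the root. Every good wedge not yet reported lies in an active block. One round proceeds as follows.

1. Replace the active blocks by their halves. Ask each half for one stabbed wedge, its *sample*, and discard the halves that have none.
2. Keep active the last block with a low sample, the first block with a high sample, and the first and last blocks with a good sample.
3. Discard the other blocks with low or high samples. Each precedes a low wedge or follows a high one, so it contains no good wedge.
4. Report all stabbed wedges in the other blocks with good samples. These wedges lie between two good wedges, so they are good.

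A round starting at block size $m'$ costs $O(1+t(m'))$ plus its output. A general clipped query continues down to single wedges and tests them directly. The values $t(m),t(m/2),\dots$ decrease geometrically, which gives the first time bound.

An anchored query stops as soon as the active size $m'$ satisfies $z(m')=m'$. This happens at the latest when $m'=1$. It then enumerates the stabbed wedges of each active block in list order, stopping at the first one that is not good. No wedge is low, so this finds all remaining good wedges, at cost $O(1)$ plus output. By (1), every round actually performed starts at a size $m''$ with $t(m'')>1$. The rounds therefore cost $O(t(m))$ in total, plus output. ∎

## 5. Regions with a single exit

From each vertex of $P$, draw the vertical segments that go up or down through the interior until they reach $\partial P$. Call these segments *doors*. They cut $P$ into $\Theta(n)$ trapezoids, some of which are triangles. The vertices of $P$ and the endpoints of doors are *corners*. A vertical side of a trapezoid contains at most three corners and at most two doors.

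The trapezoids and doors are the nodes and edges of a tree $T$. Direct each door from left to right. Then in-degrees and out-degrees are at most 2, and a rightward ray follows a directed path. We treat only rightward rays. A mirrored copy of the structure treats leftward rays.

A *piece* is a connected set $Y$ of nodes of $T$ with at most four *boundary doors*, that is, doors with exactly one end in $Y$.

**Lemma 10.** A piece $Y$ with $|Y|\ge2$ can be partitioned into at most ten pieces of size at most $|Y|/2$.

*Proof.* Let $c_1$ be a centroid of $Y$. Let $c_2$ be a centroid when each node is weighted by its number of incident boundary doors. Take $\{c_1\}$, $\{c_2\}$ and the at most eight components of $Y\setminus\{c_1,c_2\}$. Each component has at most two of the old boundary doors and at most one door to each of $c_1$ and $c_2$. ∎

Applying the lemma recursively to $T$ gives a *hierarchy* of pieces of height $O(\log n)$, whose leaves are single trapezoids.

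Fix a piece $Y$.

- An *outlet* is a boundary door directed out of $Y$.
- A door with tail in $Y$ is *live* if it begins a directed path whose last door is an outlet. In particular, outlets are live.
- A *fork* is a node of $Y$ with two live outgoing doors.
- A *stop* is an outlet or a door entering a fork.

A *region with entrance $d$* is a connected set $X$ of nodes that contains the head of the door $d$, with every node reachable from that head by a directed path. Its *exits* are the doors directed out of $X$.

Suppose $d$ has both ends in $Y$ and is not a stop. Let $X(Y,d)$ be the region of all nodes reachable from the head of $d$ without using a stop. It is contained in $Y$, since outlets are stops.

**Lemma 11.** A piece has at most ten stops, and each region $X(Y,d)$ has at most one exit.

*Proof.* The live doors form a forest. Suppose it is nonempty, with $y$ nodes in $Y$, of which $f$ are forks. It has at most four nodes outside $Y$. Each of its nodes in $Y$ has a live outgoing door, so it has $y+f$ edges. Hence $y+f\le y+4-1$, and $f\le3$. There are therefore at most $4+2\cdot3$ stops.

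Every exit of $X(Y,d)$ is a stop with tail in $Y$, and so is live. If there were two exits, the directed paths to them would diverge at a node of $X(Y,d)$, and this node would be a fork. But every node of $X(Y,d)$ is entered by a door that is not a stop, so none is a fork. ∎

## 6. Looking through a door

Let $X$ be a region with entrance $d$, and let $q$ lie strictly to the left of $d$. A *beam at $d$* is a nonempty open interval $C$ of slopes such that every rightward ray from $q$ with slope in $C$ reaches the interior of $d$ before touching $\partial P$.

Ignore the finitely many rays through corners. Every other ray of the beam either ends on an edge of $P$ within $X$ or reaches an exit of $X$. That edge or exit is its *label*. To *trace* the beam is to list its maximal intervals of constant label in order of slope.

The next lemma uses the dual subdivision of Chazelle and Guibas [11]. Each wedge in it has an apex $p$ and opens to the left. The *slope* of a stabbed wedge is the slope of $qp$.

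**Lemma 12.** In $O(|X|\log 2|X|)$ time one can compute a list $E$ of $O(|X|)$ wedges, called *events*, each with a lower and an upper label. The following hold for every generic $q$ and every beam $C$ at $d$.

(a) The stabbed events occur in $E$ in order of increasing slope.

(b) The stabbed events with slope in $C$ are exactly the label changes in $C$. Given in any order, they can be sorted in time linear in their number.

(c) If $X$ has exactly one exit $d'$, one can also compute a split $E=E_<E_>$ and a list $F$ of $O(|X|)$ wedges. The point $q$ stabs zero or two wedges of $F$. Let $J$ be the open interval between their slopes, with $J=\emptyset$ if there are none. The rays of $C$ with label $d'$ are those in $C\cap J$. Stabbed events of $E_<$ have slopes below all of $J$, and stabbed events of $E_>$ have slopes above all of $J$.

*Proof.* Represent the line $y=\alpha x+\beta$ by the point $(\alpha,\beta)$. The lines through a point $p$ form a dual line $p^*$, whose two sides consist of the lines passing below and above $p$. The lines crossing $d$ form a strip.

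**The subdivision.** Subdivide the strip recursively, starting at the head of $d$. Given the convex set of lines that enter a trapezoid of $X$, cut it successively by $p^*$ for the at most three corners $p$ on the trapezoid's right side. Skip cuts that miss the set. In each resulting part, all lines hit the bottom side, all hit the top side, or all cross the same door. Recurse if that door leads to a node of $X$. Otherwise the part is a final face, labelled by an edge of $P$ or by an exit.

This is a binary space partition with at most $3|X|$ cuts. Each cut adds $O(1)$ edges, so the subdivision has $O(|X|)$ edges. Each exit labels at most one face. Keeping the boundaries of the convex faces in balanced trees lets us make each cut in logarithmic time. Sorting the endpoints along each cut then gives the edges.

Each cut is bounded, because its corner $p$ is strictly to the right of $d$. An edge on the cut therefore consists of the lines through $p$ with slopes in a bounded interval $(s_1,s_2)$. The line $q^*$ crosses this edge exactly when $q$ is below the line through $p$ of slope $s_1$ and above the line through $p$ of slope $s_2$. These two lines define a wedge. The events are the wedges of the edges that separate faces with different labels.

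**Part (a).** Order the cuts and faces by an in-order traversal of the binary space partition, visiting the side "below $p$" first. Order the events by their cuts. As the slope of a line through $q$ increases, the line passes from below $p$ to above $p$, because $q$ is to the left of $p$. Thus $q^*$ meets cuts and faces in this order, and it meets each cut at most once.

**Part (b).** The first claim holds by construction. For the second, we show that each label occupies a single interval of $C$. For an exit this follows from the convexity of its face.

Suppose two rays have the same edge $e$ as label, and end at $p_1,p_2\in e$. The boundary of the triangle $qp_1p_2$ lies in $P$. Since $P$ is simple, so does the triangle, and every ray in between ends on $p_1p_2$. The trapezoids along $p_1p_2$ form a path of $T$ between two nodes of $X$, so they belong to $X$. A ray cannot leave $X$ and return, because $T$ is a tree. Hence every ray in between has label $e$.

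Each label is therefore the lower label of at most one of the given events. Store a temporary pointer from each such label to its event. Start with the event of least slope, and repeatedly follow the pointer stored at the current event's upper label. Then erase the pointers.

**Part (c).** If no face is labelled $d'$, take $F$ empty and any split. Otherwise that face is a bounded convex polygon, since its lines cross both $d$ and $d'$. Let $F$ consist of the wedges of its sides, and split $E$ at the position of this face in the in-order traversal. Then $J$ is the interval in which $q^*$ lies in the face. The claims follow from the order established in (a). ∎

## 7. Proof of Theorem 1

### The structure

For each piece $Y$ of the hierarchy, consider the doors $d$ that are stops of a child of $Y$, have both ends in $Y$, and are not stops of $Y$. There are $O(1)$ such doors. For each, apply Lemma 12 to $X(Y,d)$. This gives the list $E$ and, if the region has an exit, the lists $F$, $E_>$ and the reversal of $E_<$.

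Let $m_Y$ be the least power of two that is at least $c_0|Y|$, where the constant $c_0$ is large enough that all these lists have length at most $m_Y$. Store each list by Lemma 9 with $m=m_Y$.

Now form one catalog tree $G$. Start with the hierarchy, give $Y$ the budget $z(m_Y)$, and attach the trees of its lists as extra children. If $Y'$ is a child of $Y$, then $m_{Y'}\le m_Y/2$. Subdivide the edge $YY'$ by nodes of budget $z(m)$, one for each power of two $m$ strictly between $m_{Y'}$ and $m_Y$.

Degrees in $G$ are bounded, and adjacent budgets differ by a factor of at most 2. Every piece has depth $O(\log n)$ in $G$. Store $G$ by Lemma 5. Also build the point-location and ray-shooting structures of (F4).

### Space and preprocessing

The pieces at depth $i$ of the hierarchy are disjoint and have size $O(n/2^i)$. Hence
$$\sum_Y m_Y^{3/2}=\sum_i O\big(n\sqrt{n/2^i}\big)=O(n^{3/2}),\qquad \sum_Y m_Y=O(n\log n).$$
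Since $z(m)^2\le mz(m)$, the subdivision nodes directly below $Y$ have total weight $O(m_Yz(m_Y))$. This is within the bound of Lemma 9 for $m_Y$. The total weight and space are therefore
$$S=O(n^2/Q^2+n\log^3n).$$

All construction steps other than Lemma 6 take expected time $O(S\log n)$ in total. The calls to Lemma 6 have total input size $O(n\log^2n)$, and they have $r=O(Q^2)$ by (1). Since $Q\ge\log n$, they take expected time $nQ^{O(1)}$. The probability statement follows from Lemma 5, applied to $G$ and to its mirrored copy.

### The query

Find the trapezoid $\Delta$ containing $q$. Let
$$\{\Delta\}=Y_0\subset Y_1\subset\dots\subset Y_h=T$$
be its ancestors in the hierarchy. Locate $q$ along the path of $G$ from the root to $Y_0$.

The rightward rays that hit the top or bottom of $\Delta$ are handled directly. The others form at most two beams, one at each outgoing door of $\Delta$. Process each beam for $i=1,2,\dots$, with this invariant:

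> Before step $i$, the unresolved rays form one beam $C$ at a door $d$. This door is a stop of $Y_{i-1}$ and has its tail in $Y_{i-1}$.

The invariant holds initially, because the outgoing doors of $\Delta$ are outlets of $Y_0$.

If $d$ is a stop of $Y_i$, step $i$ does nothing. Otherwise $d$ is not an outlet of $Y_i$, so both its ends are in $Y_i$, and the region $X(Y_i,d)$ has been stored. By Lemma 11 it has at most one exit $d'$. If it has none, put $J=\emptyset$. If it has one, compute $J$ by an anchored query on $F$ in which every stabbed wedge is good.

Call a stabbed event good if its slope is in $C$. There are two cases.

**Case 1: $C\cap J\neq\emptyset$.** By Lemma 12(c), no stabbed event of $E_>$ has slope below $C$, and no stabbed event of $E_<$ has slope above $C$. By Lemma 12(a), the good events thus form a prefix of the stabbed events in $E_>$, and likewise in the reversal of $E_<$. Two anchored queries report them.

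Sorting them by Lemma 12(b) traces the beam. If there are no good events, the whole beam has label $d'$. Continue with the beam $C\cap J$ at $d'$. This door is a stop of $Y_i$ with tail in $Y_i$, so the invariant holds.

**Case 2: $C\cap J=\emptyset$.** Every ray of the beam ends within the region. Report the good events by one general clipped query on $E$, and sort them. If there are none, a single ray-shooting query finds the edge hit by the whole beam. The beam is now finished.

The root $T$ has no stops, so its regions have no exits. Case 2 therefore occurs by step $h$.

In Case 1, the output of the later steps is spliced in place of the interval labelled $d'$. Finally, we concatenate the results for all rightward and leftward rays and merge consecutive intervals with the same edge. This gives the required cyclic sequence.

### Query time

Each step reports at most two events that involve an exit. Any other reported event marks a direction in which the edge of $P$ seen from $q$ changes, so there is a visible vertex in that direction. These directions are distinct. Thus $O(k+\log n)$ events are reported in all.

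Apart from its output, step $i$ costs $O(1+t(m_{Y_i}))$. Case 2 costs an additional $O(\log n)$, but it occurs only once for each of the at most four initial beams. The numbers $m_{Y_i}$ at least double with $i$ and are $O(n)$, so $\sum_i t(m_{Y_i})=O(Q)$. Lemma 5 adds $O(\log n)$. The total is $O(\log n+Q+k)=O(Q+k)$. ∎

## 8. Proof of Theorem 4

Let $\delta=\varepsilon/5$ and $b=\lceil\delta\log_2n\rceil$. Keep only the leaves of the hierarchy and the pieces whose depth is a multiple of $b$. The resulting hierarchy has constant height and degree at most $10^b=O(n^{4\delta})$.

For every kept piece $Y$ and every boundary door $d$ directed into $Y$, take the region of all nodes of $Y$ reachable through $d$. It has at most four exits. Store its dual subdivision with a point-location structure, and store its events.

An event is stabbed and has slope in $C$ exactly when four halfplane conditions hold. Two concern the dual points of its bounding lines, and two concern its apex. A multilevel partition tree of constant depth stores $m$ such objects in $O(m)$ space and reports those satisfying all four conditions in $O(m^{1/2+\delta})$ time plus output ([17]; see also [7, Section 3.1]). The total space is $O(n)$.

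For a query in trapezoid $\Delta$, the siblings of $\{\Delta\}$ and of its kept ancestors partition the rest of $T$ into $O(n^{4\delta})$ pieces. Mark each of their incoming boundary doors with the corresponding stored region.

Propagate the beams from $\Delta$ through these pieces. In each piece, report the events and sort them by Lemma 12(b). If there is no event, find the single label by point location. Pass each interval labelled by an exit to the next piece. Since $T$ is a tree, each piece is entered at most once. The total time is $O(n^{4\delta}\cdot n^{1/2+\delta}+k)=O(n^{1/2+\varepsilon}+k)$. ∎

## 9. Proof of Theorem 2

We use Chazelle's pointer-machine model for reporting [9]. A structure is a directed graph with $S$ nodes, out-degree at most 2, and a source. Each node is labelled by at most one edge of $P$. A query explores nodes by following pointers from the source. For every edge in its output, it must reach a node labelled by that edge. Its time is at least the number of nodes explored, and all other computation is free. Records with a constant number of pointers and labels reduce to this model at constant cost.

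**The polygon.** Put
$$t=\lceil Q\rceil+1,\quad s=\Big\lfloor\frac{n-4}{t}\Big\rfloor-3,\quad h=\frac1{10t},\quad \eta=\frac h{4s},\quad x_i=\frac it\quad(1\le i\le t).$$
Start with the rectangle $[-1,2]\times[-2,0]$. For each $i$, attach a trapezoidal *pocket* with bottom side $[x_i-\eta,x_i+\eta]\times\{0\}$ and top side $[x_i-3h,x_i+3h]\times\{h\}$. Divide each top side into $s$ equal edges.

The pockets are disjoint, because $6h<1/t$. The union is a simple polygon with $4+t(s+3)\le n$ vertices, and $s=\Theta(n/Q)$.

**The queries.** For $(u,w)$ in the unit square $U=[1,2]\times[0,1]$, let $q=(w/u,-1/u)$. This point lies in the rectangle. The ray from $q$ through $(x_i+\xi,0)$, where $|\xi|\le\eta$, reaches height $h$ at abscissa
$$x_i+h(x_iu-w)+\xi(1+hu).$$
Here $-1\le x_iu-w\le2$ and $|\xi|(1+hu)\le2\eta\le h/2$. So all these rays hit the top of pocket $i$, in an interval of length at most $h/s$. The top edges have length $6h/s$, so $q$ sees at most three vertices of each pocket. Hence $k\le3t+4$, and the query explores at most $At$ nodes, where $A=6a$.

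Let $e_i(q)$ be the edge hit when $\xi=0$. It is unique for almost all $(u,w)$, and it must be reported. Prescribing $e_i(q)$ confines $x_iu-w$ to an interval of length $6/s$. For $i\ne j$, the map $(u,w)\mapsto(x_iu-w,\ x_ju-w)$ has determinant of absolute value at least $1/t$. Thus, for edges $e$ and $e'$ in different pockets $i$ and $j$,
$$\operatorname{area}\{(u,w)\in U: e_i(q)=e,\ e_j(q)=e'\}\le 36t/s^2.\tag{2}$$

**Counting close pairs.** Put $D=\lceil8A\rceil$. Call two nodes of the structure *close* if both can be reached from a common node by directed paths of length at most $D$. There are at most $4^{D+1}S$ close pairs.

The nodes explored by a query are spanned by a tree directed away from the source. In this tree, mark one node labelled $e_i(q)$ for each $i$, and list the $t$ marked nodes in depth-first order. The tree distances between consecutive marked nodes sum to at most $2At\le4A(t-1)$. So at least $(t-1)/2$ of these distances are at most $D$, and the corresponding pairs are close.

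By (2), a fixed pair of nodes can be marked only for a set of queries of area at most $36t/s^2$. Integrating over $U$ gives
$$\frac{t-1}{2}\le 4^{D+1}S\cdot\frac{36t}{s^2}.$$
Therefore $S\ge s^2/(144\cdot4^{D+1})=\Omega(n^2/Q^2)$. ∎

The collinear vertices in this construction are not essential. A sufficiently small perturbation keeps $k=O(t)$ and keeps every $e_i(q)$ visible on at least half of $U$. This changes the bound by a factor of at most 2.

Corollary 3 follows from Theorems 1 and 2 with $Q=\log n$. The two theorems match whenever $\log n\le Q\le\sqrt n/\log^{3/2}n$.
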